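\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ax}{\langle x\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\hL}{\hat{\mathcal L}}
\newcommand{\sB}{\mathscr B}
\newcommand{\sE}{\mathscr E}
\newcommand{\sH}{\mathscr H}
\newcommand{\hs}{H^{\Uparrow}}
\newcommand{\opco}{\operatorname{co}^{\rm oper}\cD_p}
\newcommand{\matco}{\operatorname{co}^{\rm mat}\cD_p}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title[Clamping Down on Operator Convex Hulls]
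{Clamping Down on Operator Convex Hulls:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free real algebraic geometry studies polynomial inequalities whose unknowns are matrices or operators. Helton, Klep and McCullough proved that the operator convex hull of an archimedean free semialgebraic set is the decreasing intersection of projections of explicit free spectrahedra, built from truncated Hankel matrices.

This article gives a self-contained proof whose main part takes half a page. It passes directly from the truncated Hankel matrices to the required operators, using one inequality and one limit. Explicit moment estimates and the intermediate infinite moment problem are not needed. The same argument shows that the hull is compact and that the approximation is uniform at each matrix size.
\end{abstract}

\maketitle

\section{Introduction}

The setting for this article is free real algebraic geometry, where an inequality $p(X)\succeq0$ is solved in tuples $X$ of self-adjoint matrices of all sizes. The solution set $\cD_p$ is seldom convex, and one would like to describe its convex hull by Linear Matrix Inequalities (LMIs). Helton, Klep and McCullough \cite{HKM16} achieved this in the limit. Leaving definitions for later, their clamping down theorem says that \emph{if $p$ is archimedean, then the projections of the truncated moment LMIs of $p$ decrease to the operator convex hull of $\cD_p$.} See Theorem \ref{thm:main} and Corollary \ref{cor:main}.

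Our purpose is to give a simpler proof. Pad a truncated moment sequence of order $d$ with zeros. It then defines a Hermitian form $[\cdot,\cdot]_d$ on vector polynomials of \emph{all} degrees. This form may be indefinite, but algebraic identities hold for it with no restriction on degrees. For each fixed vector $f$, the archimedean identity therefore gives
\[
 0\le [x_jf,x_jf]_d\le K^2[f,f]_d\qquad\text{for all large } d.
\]
This inequality does three jobs. It shows that multiplication by $x_j$ preserves the vectors whose length stays bounded as $d\to\infty$, that it preserves those whose limiting length is zero, and that it is a bounded operator on the quotient. These operators place the given point in the hull.

\subsection{Context and Perspective}
The lifts in question are free versions of those of Lasserre \cite{Las09} and Parrilo. We know of two earlier routes to their convergence.

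The proof in \cite{HKM16}, which we cite by its arXiv numbering, has two stages. The first solves the infinite moment problem by a Gelfand--Naimark--Segal (GNS) construction (Theorem 5.2 and Lemma 5.6 there). It shows that the hull is closed by a moment estimate and a diagonal argument (Lemma 5.7 and Theorem 5.4). The second stage proves $\|Y_\alpha\|\le C^{|\alpha|}$ for truncated sequences, in a range of degrees depending on the archimedean certificate (Lemma 6.5). Another diagonal argument then leads back to the first stage (Theorem 6.1). The extension to $\Gamma$-convex hulls in \cite{KMS24} also has two stages. The closest precursor is the convergence theorem of Pironio, Navascu\'es and Ac\'in for scalar moments \cite[Theorem 1]{PNA10}. There, four lemmas on moment bounds and limits precede the GNS construction.

The other route is duality. Up to closure, the theorem can be derived from the Helton--McCullough Positivstellensatz \cite{HM04} and Effros--Winkler separation \cite{EW97}. It can also be assembled from the theorems of Choi, Arveson and Stinespring for quadratic modules, as developed by Alekseev, Netzer and Thom \cite[\S2]{ANT19}. In both cases the work lies in the quoted results, which rest on an order unit lemma, a separation or extension theorem, and a GNS construction.

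The proof below uses none of these results. It keeps one compactness step, in the form of an ultrafilter limit, and one GNS completion. Both moment estimates, the accompanying count of degrees, and the separate proof of closedness drop out. The devices are not new; the contribution is the shortcut they permit. Passing to bounded vectors modulo null vectors is the idea behind the ultraproduct of Banach spaces, see \cite{Hei80}. Ultrafilters are applied to truncated positive functionals in \cite{NT13,ANT19}, to produce representations over real closed fields. That the archimedean inequality takes care of null vectors is observed, for full moment sequences, in \cite{PNA10}.

\subsection{Guide to the Paper}
\begin{itemize}
\item Section \ref{sec:free} fixes notation for polynomials, hulls and spectrahedrops.
\item Section \ref{sec:lift} recalls the lifts and rewrites them in terms of forms.
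\item Section \ref{sec:main} states and proves the theorem. The heart of the matter is Subsection \ref{ssec:proof}. Subsection \ref{ssec:arch}, which the proof does not use, replaces the archimedean hypothesis by a necessary and sufficient one.
\item Section \ref{sec:ex} has two examples.
\end{itemize}

\section{Free Polynomials and Convex Hulls}\label{sec:free}

\subsection{Free Polynomials}
Let $\C\ax$ be the algebra of polynomials in noncommuting variables $x=(x_1,\dots,x_g)$. The words $\alpha$ in these variables form a basis. The length of $\alpha$ is $|\alpha|$, and the empty word is $\varnothing$. The involution ${}^*$ reverses words and conjugates scalars. On matrix polynomials it also transposes. Throughout,
\[
 p=\sum_\gamma p_\gamma\gamma=p^*,\qquad p_\gamma\in\C^{\ell\times\ell},
\]
is a fixed symmetric matrix polynomial. Its value at a tuple $Z$ of bounded self-adjoint operators is $p(Z)=\sum p_\gamma\otimes\gamma(Z)$.

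Call $p$ \df{archimedean} if there are $K>0$, finitely many $s_i\in\C\ax$ and finitely many columns $r_k\in\C\ax^{\ell}$ with
\begin{equation}\label{eq:arch}
 K^2=\sum_j x_j^2+\sum_i s_i^*s_i+\sum_k r_k^*p\,r_k .
\end{equation}
Allowing matrix polynomials $s_i,r_k$ of other sizes gives the same notion, as one sees by taking the upper left entry.

\subsection{The Matrix and Operator Convex Hulls}
Write $\mathbb S_n^g$ for the $g$-tuples of self-adjoint $n\times n$ matrices. The \df{free semialgebraic set} $\cD_p$ is the sequence of sets $\cD_p(n)=\{X\in\mathbb S_n^g:p(X)\succeq0\}$. Its \df{operator convex hull} is the sequence of sets
\[
 \opco(n)=\{(V^*Z_1V,\dots,V^*Z_gV): p(Z)\succeq0\}\subseteq\mathbb S_n^g .
\]
Here $Z$ ranges over tuples of bounded self-adjoint operators on separable Hilbert spaces $\sH$, and $V:\C^n\to\sH$ over isometries. Restricting to finite-dimensional $\sH$ gives the \df{matrix convex hull} $\matco\subseteq\opco$. We make no assumption on $p(0)$, and these sets may be empty.

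\subsection{Linear Pencils and Spectrahedrops}
A \df{linear pencil} is a symmetric matrix polynomial $L$ of degree at most one, and then $\cD_L$ is a \df{free spectrahedron}. The image of a free spectrahedron under the map that forgets some of the variables is a \df{free spectrahedrop}.

\section{The Free Lift and Its Forms}\label{sec:lift}

\subsection{Free Hankel Matrices}
A \df{moment sequence} of size $n$ is a family $Y=(Y_\alpha)$ of $n\times n$ matrices with $Y_\varnothing=I$ and $Y_{\alpha^*}=Y_\alpha^*$. It is indexed by all words, or by all words up to some length. Its \df{Hankel} and \df{localizing matrices} are
\[
 H_k(Y)=\big(Y_{\alpha^*\beta}\big)_{|\alpha|,|\beta|\le k},\qquad
 \hs_{p,k}(Y)=\Big(\sum_\gamma p_\gamma\otimes Y_{\alpha^*\gamma\beta}\Big)_{|\alpha|,|\beta|\le k}.
\]
Following \cite{HKM16}, let $\cL_p(n)$ consist of the full moment sequences for which all these matrices are positive semidefinite. For $d\ge0$, let $\cL_p(n;d)$ consist of the moment sequences $(Y_\alpha)_{|\alpha|\le 2d+\deg p+1}$ with
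\begin{equation}\label{eq:LMI}
 H_{d+\lceil\frac12\deg p\rceil}(Y)\oplus\hs_{p,d}(Y)\succeq0 .
\end{equation}
The images of these sets under $Y\mapsto\hat Y=(Y_{x_1},\dots,Y_{x_g})$ are denoted by $\hL_p(n)$ and $\hL_p(n;d)$. Discarding moments shows that
\begin{equation}\label{eq:nested}
 \hL_p(n)\subseteq\hL_p(n;d+1)\subseteq\hL_p(n;d).
\end{equation}

\subsection{Hankel Forms}
Let $\sE=\C\ax\otimes\C^n$ be the space of vector polynomials. Polynomials act on it by left multiplication, and we identify $\C^n$ with the constants $\varnothing\otimes\C^n$. Given a moment sequence $Y$, put $Y_\alpha=0$ wherever it is undefined. The \df{Hankel form} of $Y$ is the Hermitian form on all of $\sE$ determined by
\[
 [\beta\otimes u,\alpha\otimes v]_Y=\langle Y_{\alpha^*\beta}u,v\rangle .
\]
Extend it to columns with entries in $\sE$ by summing over the entries. Since $\alpha^*(x_j\beta)=(x_j\alpha)^*\beta$, multiplication by $x_j$ is symmetric for this form. Hence
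\begin{equation}\label{eq:adjoint}
 [qF,G]_Y=[F,q^*G]_Y
\end{equation}
for every matrix polynomial $q$ and all columns $F,G$ of matching sizes.

Suppose $f\in\sE$ and $F\in\sE^\ell$ have degree at most $k$. List their coefficients, which lie in $\C^n$ and $\C^\ell\otimes\C^n$, in vectors $\vec f$ and $\vec F$. Expanding gives
\begin{equation}\label{eq:gram}
 [f,f]_Y=\langle H_k(Y)\vec f,\vec f\,\rangle,\qquad
 [pF,F]_Y=\langle\hs_{p,k}(Y)\vec F,\vec F\rangle .
\end{equation}
In particular, if $Y\in\cL_p(n;d)$, then
\begin{equation}\label{eq:pos}
 [f,f]_Y\ge0\quad\text{and}\quad[pF,F]_Y\ge0\qquad\text{for $f,F$ of degree at most $d$.}
\end{equation}

\section{Truncated Moments -- Convergence to the Hull}\label{sec:main}

\subsection{Main Results}
The next two statements contain Theorem 5.4, Theorem 6.1 and Corollary 6.2 of \cite{HKM16}.

\begin{thm}[Clamping down theorem]\label{thm:main}
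Let $p$ be archimedean. For every $n$ and every $X\in\mathbb S_n^g$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $X\in\opco(n)$;
\item $X\in\hL_p(n)$;
\item $X\in\hL_p(n;d)$ for every $d$;
\item $X=\lim_{d\to\infty}X^{(d)}$ for some choice of $X^{(d)}\in\hL_p(n;d)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Let $p$ be archimedean.
\begin{enumerate}[\rm(1)]
\item The sets $\hL_p(\,\cdot\,;d)$ are free spectrahedrops which decrease to $\opco$.
\item Each $\opco(n)$ is compact, and so contains the closure of $\matco(n)$.
\item Given $n$ and $\varepsilon>0$, there is a $d$ such that every point of $\hL_p(n;d)$ is within $\varepsilon$ of a point of $\opco(n)$.
\end{enumerate}
\end{cor}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:proof}
Let $\Lim$ denote the limit along a fixed nonprincipal ultrafilter on the nonnegative integers. It is defined and linear on bounded complex sequences, commutes with conjugation, and extends the ordinary limit. It preserves weak inequalities that hold for all large $d$.

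\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(iv)}]
If $X=V^*ZV$ with $p(Z)\succeq0$, put $Y_\alpha=V^*\alpha(Z)V$, so that $\hat Y=X$. The linear map $U:\alpha\otimes u\mapsto\alpha(Z)Vu$, applied entrywise to columns, satisfies $[f,f]_Y=\|Uf\|^2$ and $[pF,F]_Y=\langle p(Z)UF,UF\rangle$. Thus $Y\in\cL_p(n)$ by \eqref{eq:gram}. The second implication is \eqref{eq:nested}, and for the third take $X^{(d)}=X$.
\end{proof}

\begin{proof}[Proof of {\rm(iv)}$\Rightarrow${\rm(i)}]
Choose $Y^{(d)}\in\cL_p(n;d)$ projecting to $X^{(d)}$, and let $[\cdot,\cdot]_d$ be its Hankel form. For $f\in\sE$, equations \eqref{eq:arch} and \eqref{eq:adjoint} give
\[
 K^2[f,f]_d=\sum_j[x_jf,x_jf]_d+\sum_i[s_if,s_if]_d+\sum_k[p\,r_kf,r_kf]_d .
\]
By \eqref{eq:pos}, every term on the right is nonnegative once $d$ is large. So for each $f$,
\begin{equation}\label{eq:key}
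 0\le[x_jf,x_jf]_d\le K^2[f,f]_d\qquad\text{for all large }d .
\end{equation}

Let $\sB$ be the set of $f\in\sE$ for which the sequence $[f,f]_d$ is bounded. For $f,h\in\sB$ the sequence $[f,h]_d$ is bounded too, since the Cauchy--Schwarz inequality applies as soon as $d\ge\deg f,\deg h$. Hence $\sB$ is a subspace. It contains $\C^n$ because $Y^{(d)}_\varnothing=I$, and it is invariant under each $x_j$ by \eqref{eq:key}.

Now $[f,h]=\Lim_d\,[f,h]_d$ is a positive semidefinite Hermitian form on $\sB$. Apply $\Lim$ to \eqref{eq:key}, \eqref{eq:adjoint} and \eqref{eq:pos}. For $f,h\in\sB$ and $F\in\sB^\ell$, this gives
\[
 [x_jf,x_jf]\le K^2[f,f],\qquad [x_jf,h]=[f,x_jh],\qquad [pF,F]\ge0 .
\]
Let $\sH$ be the completion of $\sB$ modulo the vectors of length zero. It is separable because $\sE$ has countable dimension. By the first relation, multiplication by $x_j$ induces a well-defined bounded operator $Z_j$ on $\sH$. By the other two and density, $Z_j=Z_j^*$ and $p(Z)\succeq0$. Finally, let $V:\C^n\to\sH$ send each constant to its class. Then
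\[
 \langle Vu,Vv\rangle=\langle u,v\rangle,\qquad
 \langle Z_jVu,Vv\rangle=\Lim_d\,\langle X^{(d)}_ju,v\rangle=\langle X_ju,v\rangle .
\]
So $V$ is an isometry and $X=V^*ZV$.
\end{proof}

\begin{remark}
As $\sB$ contains the constants and is invariant under each $x_j$, it equals $\sE$. This qualitative fact is all that remains of the earlier moment estimates. Since $\sE$ has a countable basis, a reader who prefers to avoid ultrafilters may replace $\Lim$ by the limit along a diagonal subsequence.
\end{remark}

\begin{remark}
The proof of the theorem is unchanged over $\R$. It is also unchanged if $\C^n$ is replaced by a separable Hilbert space, with bounded operators $Y_\alpha$ and weak operator convergence in (iv). In that case $\sH$ is separable because the ranges of the operators $\alpha(Z)V$ span a dense subspace. Thus the infinite-dimensional level of the hull has the same description.
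\end{remark}

\subsection{Proof of Corollary \ref{cor:main}}
(1) The sets decrease to $\opco$ by \eqref{eq:nested} and Theorem \ref{thm:main}. To exhibit a pencil, take real and imaginary parts, as in \cite[Lemma 6.3]{HKM16}. The matrix in \eqref{eq:LMI} has the form $\sum_\alpha B_\alpha\otimes Y_\alpha$, where the matrices $B_\alpha$ do not depend on $n$ and satisfy $B_{\alpha^*}=B_\alpha^*$. The empty word gives the constant term. Every other word with $\alpha=\alpha^*$, and in particular each $x_j$, gives a self-adjoint variable with a self-adjoint coefficient. For each pair $\{\alpha,\alpha^*\}$ of distinct words, write $Y_\alpha=S+iT$ with $S,T$ self-adjoint. This pair contributes
\[
 (B_\alpha+B_\alpha^*)\otimes S+i(B_\alpha-B_\alpha^*)\otimes T .
\]
So \eqref{eq:LMI} defines a free spectrahedron, and $Y\mapsto\hat Y$ forgets some of its variables.

(2) and (3). We claim that every sequence $X^{(d)}\in\hL_p(n;d)$ has a subsequence converging to a point of $\opco(n)$. The first two paragraphs of the proof of (iv)$\Rightarrow$(i) do not use convergence, and they show that $\langle X_j^{(d)}u,v\rangle=[x_ju,v]_d$ is bounded for $u,v\in\C^n$. So some subsequence converges. By \eqref{eq:nested} its limit satisfies (iv), which proves the claim. Applied to sequences in $\opco(n)$, the claim gives (2). If (3) failed, we could choose each $X^{(d)}$ at distance at least $\varepsilon$ from every point of $\opco(n)$, contradicting the claim.\qed

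\subsection{More on the Archimedean Hypothesis}\label{ssec:arch}
The identity \eqref{eq:arch} was used only to obtain \eqref{eq:key}. A bound on scalar first moments serves equally well.

\begin{prop}
Let $p$ be any symmetric matrix polynomial. The conclusions of Theorem {\rm\ref{thm:main}} and Corollary {\rm\ref{cor:main}} all hold if and only if $\hL_p(1;e)\subseteq\R^g$ is bounded for some $e$.
\end{prop}

\begin{proof}
Necessity follows from items (2) and (3) of the corollary with $n=1$. Conversely, suppose $\hL_p(1;e)\subseteq[-K,K]^g$ with $K>0$. By \eqref{eq:nested} we may take $e\ge1$. Let $[\cdot,\cdot]$ be the Hankel form of some $Y\in\cL_p(n;d)$, and let $\deg f\le d-e$.

The scalars $y_\alpha=[\alpha f,f]$ satisfy $y_{\alpha^*}=\overline{y_\alpha}$ and $y_{\alpha^*\gamma\beta}=[\gamma\beta f,\alpha f]$. So the quadratic forms of their Hankel and localizing matrices are $a\mapsto[af,af]$ and $A\mapsto[pAf,Af]$, for $a\in\C\ax$ and $A\in\C\ax^\ell$. By \eqref{eq:gram}, $y$ satisfies \eqref{eq:LMI} with $e$ in place of $d$. If $[f,f]>0$, dividing $y$ by it and truncating gives an element of $\cL_p(1;e)$. Hence
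\[
 |[x_jf,f]|\le K[f,f].
\]
If $[f,f]=0$, the same holds by Cauchy--Schwarz. When $\deg f<d-e$, we may apply this bound to $h_\pm=Kf\pm x_jf$, and we get
\begin{align*}
 4K[x_jf,x_jf]&=[x_jh_+,h_+]-[x_jh_-,h_-]\\
 &\le K\big([h_+,h_+]+[h_-,h_-]\big)=2K^3[f,f]+2K[x_jf,x_jf].
\end{align*}
This gives \eqref{eq:key}, and the remaining arguments apply as written.
\end{proof}

\section{Examples}\label{sec:ex}
The first example shows why $f$ must be fixed before $d$ in \eqref{eq:key}. The second shows that boundedness of the operator solutions of $p(Z)\succeq0$ is not enough for the theorem.

\subsection{The Bent TV Screen}
Let $p=1-x_1^2-x_2^4$, the running example of \cite{HKM16}. As noted there,
\[
 \tfrac54=x_1^2+x_2^2+\big(x_2^2-\tfrac12\big)^2+p .
\]
The Hankel matrix in \eqref{eq:LMI} has order $d+2$, so the inequality in \eqref{eq:key} holds with $K^2=\frac54$ whenever $\deg f\le d$.

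One degree higher it can fail for every $K$. Let $Y_\alpha=1$ for $\alpha=\varnothing$ and $\alpha=x_1^{2d+4}$, and let all other moments vanish. The matrix in \eqref{eq:LMI} is diagonal with entries $0$ and $1$, so $Y\in\cL_p(1;d)$. Yet $f=x_1^{d+1}$ has $[f,f]_Y=0$ and $[x_1f,x_1f]_Y=1$. Such defects move to higher degree as $d$ grows, so they do not affect the limit form.

\subsection{The Canonical Commutation Relation}
Let $q=i(x_1x_2-x_2x_1)-1$ and $p=q\oplus(-q)$. A commutator of bounded operators on a nonzero Hilbert space is never a nonzero multiple of the identity \cite{Wie49}, so $\opco$ is empty. On the other hand, for $c\in\R^2$ the familiar symmetric operators $Z_1=t+c_1$ and $Z_2=i\frac{d}{dt}+c_2$ on the Schwartz space satisfy $q(Z)=0$. Fix a Schwartz function $\varphi$ of $L^2$ norm one. The computation in the proof of (i)$\Rightarrow$(ii) shows that $Y_\alpha=\langle\alpha(Z)\varphi,\varphi\rangle$ defines an element of $\cL_p(1)$. Varying $c$ gives $\hL_p(1)=\R^2$.

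\begin{thebibliography}{HKM16}

\bibitem[ANT19]{ANT19}
V. Alekseev, T. Netzer, A. Thom:
Quadratic modules, $C^*$-algebras, and free convexity,
\emph{Trans. Amer. Math. Soc.} 372 (2019) 7525--7539; arXiv:1602.01618.

\bibitem[EW97]{EW97}
E.G. Effros, S. Winkler:
Matrix convexity: operator analogues of the bipolar and Hahn--Banach theorems,
\emph{J. Funct. Anal.} 144 (1997) 117--152.

\bibitem[Hei80]{Hei80}
S. Heinrich:
Ultraproducts in Banach space theory,
\emph{J. Reine Angew. Math.} 313 (1980) 72--104.

\bibitem[HKM16]{HKM16}
J.W. Helton, I. Klep, S. McCullough:
Matrix convex hulls of free semialgebraic sets,
\emph{Trans. Amer. Math. Soc.} 368 (2016) 3105--3139; arXiv:1311.5286.

\bibitem[HM04]{HM04}
J.W. Helton, S. McCullough:
A Positivstellensatz for non-commutative polynomials,
\emph{Trans. Amer. Math. Soc.} 356 (2004) 3721--3737.

\bibitem[KM\v S24]{KMS24}
I. Klep, S. McCullough, T. \v Strekelj:
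Duality, extreme points and hulls for noncommutative partial convexity,
arXiv:2412.13267.

\bibitem[Las09]{Las09}
J.B. Lasserre:
Convex sets with semidefinite representation,
\emph{Math. Program.} 120 (2009) 457--477.

\bibitem[NT13]{NT13}
T. Netzer, A. Thom:
Real closed separation theorems and applications to group algebras,
\emph{Pacific J. Math.} 263 (2013) 435--452.

\bibitem[PNA10]{PNA10}
S. Pironio, M. Navascu\'es, A. Ac\'in:
Convergent relaxations of polynomial optimization problems with noncommuting variables,
\emph{SIAM J. Optim.} 20 (2010) 2157--2180; arXiv:0903.4368.

\bibitem[Wie49]{Wie49}
H. Wielandt:
\"Uber die Unbeschr\"anktheit der Operatoren der Quantenmechanik,
\emph{Math. Ann.} 121 (1949) 21.

\end{thebibliography}

\end{document}
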